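# The Fixed-Parameter Approximability of Steiner Network Problems for Every Class of Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Shallow-Light Steiner Network, the task is to buy a cheapest subgraph that joins each of $p$ given pairs by a path of length at most $L$. We determine the best approximation ratio achievable in FPT time, with parameter $p$, for every recursively enumerable class of demand graphs. The ratio is the number of stars and bounded-size graphs needed to cover each demand graph, so it is an integer or infinite. For Directed Steiner Network we characterize the classes of demands that admit a constant-factor FPT approximation, in terms of two parameters of the partial order that the demands generate. All lower bounds assume only FPT ≠ W[1].

## 1 Introduction

Many network design problems ask for a cheap subgraph connecting given pairs of terminals. Their difficulty depends on the *demand graph* $H$, whose vertices are the terminals and whose edges are the pairs. We study two such problems, both parameterized by the number $p$ of pairs.

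**Definition 1.1 (Shallow-Light Steiner Network, SLSN).** The input is an undirected graph with positive edge costs and lengths, a bound $L$, and a demand graph $H$. The goal is a minimum-cost subgraph in which the ends of every edge of $H$ are at distance at most $L$.

**Definition 1.2 (Directed Steiner Network, DSN).** The input is a digraph with positive arc costs and a directed demand graph $H$. The goal is a minimum-cost subgraph containing an $s$–$t$ path for every arc $(s,t)$ of $H$.

We write $\mathrm{SLSN}_{\mathcal C}$ and $\mathrm{DSN}_{\mathcal C}$ for the restrictions to demand graphs from a class $\mathcal C$.

Exact solvability is understood for both problems. Feldmann and Marx [10] showed that $\mathrm{DSN}_{\mathcal C}$ is FPT if the graphs of $\mathcal C$ are transitively equivalent to "almost-caterpillars", and W[1]-hard otherwise. Babay, Dinitz and Zhang [1] showed that unit-length $\mathrm{SLSN}_{\mathcal C}$ is FPT if $\mathcal C$ consists of stars and graphs of bounded size, and W[1]-hard otherwise.

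Much less is known about how well the hard classes can be approximated. Under Gap-ETH, every hard class of SLSN has no FPT $(5/4-\varepsilon)$-approximation [1]. Under the same hypothesis, general DSN has no FPT $p^{1/4-o(1)}$-approximation [6], and the 2-approximation for a directed cycle of demands [5] is optimal [4]. A strong planted clique hypothesis rules out ratio $o(\sqrt p)$ for general DSN [15]. These results neither give the best ratio for a general class nor say when it is finite. Moreover, the subexponential 3SAT algorithms announced in October 2026 refute ETH, and with it Gap-ETH (see [16]).

We find the best ratio for every class of SLSN demands, and we decide when it is finite for every class of DSN demands. To our knowledge neither classification was known under any hypothesis.

### 1.1 Connection to Dissemination Graphs

SLSN was motivated by overlay routing [1, 2]. To survive simultaneous problems at both ends of a flow, one wants a low-latency path from each of the $a$ neighbors of the source to each of the $b$ neighbors of the destination. The demand graph is then $K_{a,b}$. Solving $\min(a,b)$ stars separately gives ratio $\min(a,b)$. Our results show that for fixed $a$ and growing $b$, no FPT algorithm has a better ratio. If both sides grow, no constant ratio is possible.

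## 2 Our Results and Techniques

Call a graph *$\lambda$-easy* if it is a star or has at most $\lambda$ edges.

**Definition 2.1.** Let $\rho(\mathcal C)$ be the least $r\ge1$ such that, for some $\lambda$, every graph in $\mathcal C$ is a union of at most $r$ $\lambda$-easy graphs. If there is no such $r$, let $\rho(\mathcal C)=\infty$.

**Theorem 2.2.** If $\rho(\mathcal C)$ is finite, then unit-length $\mathrm{SLSN}_{\mathcal C}$ has an FPT $\rho(\mathcal C)$-approximation. With arbitrary lengths it has an FPT $(\rho(\mathcal C)+\varepsilon)$-approximation for every $\varepsilon>0$.

This follows immediately from [1]. Our first main result is that it cannot be improved for any class.

**Theorem 2.3.** Let $\mathcal C$ be recursively enumerable and let $1\le\alpha<\rho(\mathcal C)$ be a constant. Then unit-length $\mathrm{SLSN}_{\mathcal C}$ is W[1]-hard to approximate within $\alpha$.

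Thus the threshold is exactly 2 for a star plus one edge, and exactly $a$ for $\{K_{a,b}:b\ge1\}$. A constant ratio is achievable precisely when $\mathcal C$ has bounded vertex cover number.

Directed demands behave differently, because they imply one another by transitivity. Choose one representative terminal in each strong component of $H$, and call the representatives *elements*. For distinct elements, write $s<t$ if $H$ has an $s$–$t$ path. The pair $(s,t)$ is a *cover pair* if $s<t$ and no element lies strictly between them.

**Definition 2.4.** A set of cover pairs $(s_1,t_1),\dots,(s_h,t_h)$ is an *antichain matching* if the $s_i$ are distinct and pairwise incomparable, and so are the $t_i$. Let $\mu(H)$ be the largest size of an antichain matching. Let $d(H)$ be the degeneracy (the largest minimum degree of a subgraph) of the undirected graph formed by the cover pairs.

**Theorem 2.5.** DSN has a $\big(4\mu(H)(d(H)+1)+2\big)$-approximation running in time $2^{O(p^2)}n^{O(1)}$.

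**Theorem 2.6.** Let $\mathcal C$ be recursively enumerable. If $\mu+d$ is unbounded on $\mathcal C$, then $\mathrm{DSN}_{\mathcal C}$ is W[1]-hard to approximate within every constant.

Together these give an approximation counterpart of the Feldmann–Marx dichotomy. Directed paths, disjoint unions of cycles, and orders of bounded width all have constant ratio. Out-stars with every arc subdivided once do not. We do not determine the best constant for the approximable directed classes.

Both lower bounds use one gadget. Several layered graphs read the coordinates of a common vector in different orders, and record evaluations of polynomials that encode a clique. If a clique exists, they can cheaply produce identical records on all vectors. Otherwise, any two cheap strategies agree on an arbitrarily small fraction of the vectors.

### 2.1 Relationship to Earlier Work

From [1] we take the idea of letting one long path share edges with a star, and the device of satisfying unwanted demands by private paths of length $L$. The outer form of our directed reduction is the Label Cover reduction of Dodis and Khanna [7].

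Creating parameterized gaps with error-correcting codes goes back to [13, 14]. Włodarczyk [17] amplified a gap in stages for Steiner Orientation. Staged choices with geometrically decreasing prices and short records also appear in recent hardness proofs for Directed Steiner Tree [3, 12]. The ingredient we believe to be new is the use of opposite reading orders, analyzed with Erdős's box theorem [9]. It lets us avoid starting from a gap constraint satisfaction problem.

## 3 Algorithms

### 3.1 Length-Bounded Demands

We use the following results of [1]. With unit lengths, SLSN is solvable in polynomial time for a constant number of demands, and in FPT time for star demands. With arbitrary lengths, both cases have FPT $(1+\varepsilon)$-approximations.

**Proof of Theorem 2.2.** Let $r=\rho(\mathcal C)$, with witness $\lambda$. Find by exhaustive search a partition of the demands into at most $r$ $\lambda$-easy graphs. Solve each part, exactly or within $1+\varepsilon/r$, and return the union. The optimum of each part is at most that of the whole instance. ∎

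### 3.2 Directed Demands

Write $\mu=\mu(H)$ and $d=d(H)$. For a set $A$ of elements, let ${\downarrow}A$ be the set of elements strictly below some member of $A$.

**Lemma 3.1.** Every set $A$ of elements has a subset $\mathrm{top}(A)$ of size at most $\mu$ with ${\downarrow}\mathrm{top}(A)={\downarrow}A$.

*Proof.* Take a minimal subset $\{r_1,\dots,r_h\}$ with the same down-set. By minimality, each $r_i$ has some $s_i<r_i$ that is not strictly below any other $r_j$. Moving $s_i$ upward preserves this, so we may assume that $(s_i,r_i)$ is a cover pair. For $i\ne j$, either $r_i<r_j$ or $s_i\le s_j$ would give $s_i<r_j$. Hence these pairs form an antichain matching. ∎

An *out-piece* is a digraph with a root terminal $r$ that reaches all its vertices. It *certifies* $(r,t)$ for every terminal $t$ in it. *In-pieces* are defined symmetrically.

**Lemma 3.2.** Every feasible solution $N$ contains a family of pieces whose certified pairs imply all demands by transitivity, and such that each vertex lies in at most $4\mu(d+1)+2$ pieces.

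*Proof.* Write $a\leadsto b$ if $a$ reaches $b$ in $N$. Write $a\Rightarrow b$ if, in addition, $b$ does not reach $a$. Number the strong components of $N$ in topological order. The *span* of a cover pair $(s,t)$ is the number of the component of $t$ minus that of $s$. Call the pair

- *internal* if its span is zero;
- *left-reducible* if $s'\Rightarrow t$ for some $s'>s$;
- *right-reducible* if $s\Rightarrow t'$ for some $t'<t$;
- *tight* if none of these holds.

**Internal pairs.** Use each strong component that contains a terminal as both an out-piece and an in-piece, with the same root. This implies all pairs of terminals in a common component. Each vertex is used at most twice.

**Reducible pairs.** For a component $Q$, let $T(Q)$ be its set of elements. In topological order, define
$$\mathrm{Top}^-(Q)=\mathrm{top}\Big(\bigcup_{Q'\to Q}\mathrm{Top}^+(Q')\Big),\qquad \mathrm{Top}^+(Q)=\mathrm{top}\big(\mathrm{Top}^-(Q)\cup T(Q)\big),$$
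where $Q'\to Q$ ranges over the other components with an arc into $Q$. By induction,
$${\downarrow}\mathrm{Top}^-(Q)={\downarrow}\{a:a\Rightarrow Q\},\qquad {\downarrow}\mathrm{Top}^+(Q)={\downarrow}\{a:a\leadsto Q\}.$$

For each element $r$, take the subgraph induced by the components $Q$ with $r\in\mathrm{Top}^-(Q)\cup\mathrm{Top}^+(Q)$. Each such component contains $r$ or has an arc from an earlier such component. So the subgraph, if nonempty, is an out-piece rooted at $r$. Each vertex lies in at most $2\mu$ of these pieces.

If $(s,t)$ is left-reducible and $t\in Q$, then $s\in{\downarrow}\mathrm{Top}^-(Q)$. Hence there is $r>s$ such that $r\Rightarrow t$ and $(r,t)$ is certified. Symmetrically, in-pieces using each vertex at most $2\mu$ times handle the right-reducible pairs.

**Tight pairs.** By degeneracy, we can assign each cover pair to one of its ends so that each element receives at most $d$ pairs. Choose a path in $N$ for each tight pair $(s,t)$. If the pair is assigned to $t$, add the path to a new out-piece rooted at $s$, using one such piece for each $s$. Otherwise add it in the same way to an in-piece rooted at $t$.

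Fix a vertex $v$. From each of these out-pieces that contains $v$, select one pair whose path contains $v$. The selected pairs have distinct tails, and each head occurs at most $d$ times. Split them into two classes according to whether the head lies in the component of $v$. In each class, keep one pair per head.

Let $(s_1,t_1)$ and $(s_2,t_2)$ be kept in the same class. Then $s_2\leadsto v\leadsto t_1$, and we claim that $s_2\Rightarrow t_1$. If the heads lie outside the component of $v$, then $v\Rightarrow t_1$. Otherwise $s_2\Rightarrow v$, because $(s_2,t_2)$ is not internal.

Tightness now excludes both $s_1<s_2$ and $t_1<t_2$. So each class keeps an antichain matching, and $v$ lies in at most $2\mu d$ of these out-pieces. The in-pieces are symmetric.

**Correctness.** The total load is at most $2+4\mu+4\mu d$. We show by induction on the span that every cover pair is implied. This is clear for internal and tight pairs. For a left-reducible pair $(s,t)$, take $r$ as above. Since $r\Rightarrow t$, every cover pair on a chain from $s$ to $r$ has smaller span than $(s,t)$. So $(s,r)$ is implied, and therefore $(s,t)$ is. Right-reducible pairs are symmetric.

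Finally, each terminal lies in the same component of $N$ as its representative, so all demands follow. ∎

**Proof of Theorem 2.5.** For each terminal $r$, guess a set of terminals to be reached from $r$ and a set of terminals that must reach $r$. There are $2^{O(p^2)}$ guesses. For each guess that implies all demands, solve the resulting Directed Steiner Tree instances separately and take the union. Each takes $2^{O(p)}n^{O(1)}$ time by the Dreyfus–Wagner algorithm [8] (see [10]). Return the cheapest union. Lemma 3.2, applied to an optimal solution, gives a guess with the claimed ratio. ∎

## 4 W[1]-Hardness for Unit-Length SLSN

### 4.1 Preliminaries

We reduce from Multi-Colored Clique. Given an $n$-vertex graph $G$ with vertices colored by $[k]$, it asks for a clique with one vertex of each color, which we call simply a *clique*. The problem is W[1]-hard with parameter $k$ [11], and we assume $k\ge2$. Our reductions output an instance and a number $B$. The optimum is at most $B$ if $G$ has a clique, and exceeds $\alpha B$ otherwise.

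For convenience we allow zero costs and positive integer lengths bounded by a function of $k$. Subdividing edges makes the lengths one. To make costs positive integers, scale them by a large integer and add one to each. The solutions we build from a clique have a number of edges bounded by a function of $k$, so this loses an arbitrarily small part of the gap.

**Theorem 4.1 (Erdős [9]).** For all $M,t\ge1$ and $\theta>0$ there is $q$ such that every subset of $[q]^M$ of size at least $\theta q^M$ contains a *box* $Q_1\times\dots\times Q_M$ with all $|Q_i|=t$.

Such a $q$ can be computed by exhaustive search.

A *$(\beta,K)$-configuration* in $H$ consists of edges $\{a_{b,z},t_{b,z}\}$ for $b\in[\beta]$ and $z\in[K]$, and one further edge $\{u,v\}$. All these vertices are distinct, except that sources $a_{b,z}$ with the same $b$ may coincide.

**Lemma 4.2.** If $\rho(\mathcal C)>\beta\ge1$, then for every $K$ some $H\in\mathcal C$ contains a $(\beta,K)$-configuration.

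*Proof.* Let $D=\beta(K+1)+2$ and $\lambda=2D(\beta K+1)$. Choose $H\in\mathcal C$ that is not a union of $\beta$ $\lambda$-easy graphs.

Suppose $H$ has $\beta$ vertices of degree at least $D$. Their stars do not cover $H$, so some edge $\{u,v\}$ avoids them. Greedily choose $K$ private neighbors for each of the $\beta$ vertices, avoiding $u$, $v$ and the vertices themselves.

Otherwise, delete the at most $\beta-1$ vertices of degree at least $D$. More than $\lambda$ edges remain, and all degrees are below $D$. A maximal matching then has at least $\beta K+1$ edges, which is also a configuration. ∎

### 4.2 The Gap Gadget

The gadget has integer parameters $\beta,R\ge1$ and a parameter $\delta>0$.

Let $e_1,\dots,e_m$ be the $m=\binom k2$ pairs of colors. Let $X_j$ be the set of edges of $G$ with color pair $e_j$. For $x\in X_j$ and $i\in e_j$, write $x[i]$ for the endpoint of color $i$.

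There are $M=\beta m$ *coordinates* $(b,j)\in[\beta]\times[m]$. Those with a given $b$ form *block* $b$. Take $q$ from Theorem 4.1 with $t=M$ and $\theta=\delta/R^{2M+2}$. A *cell* is a vector $z\in\Omega=[q]^M$, and $K=q^M$ is the number of cells.

Choose a prime field $\mathbb F$ with $qn^{1/M}\le|\mathbb F|\le4qn^{1/M}$, and regard $[q]$ as a subset of $\mathbb F$. Identify the vertices of $G$ with distinct polynomials over $\mathbb F$ of degree less than $M$. For $x\in X_j$ and $a\in[q]$, put $x(a)=(x[i](a))_{i\in e_j}$.

A *transcript* $y$ assigns a value $y_{b,j}\in\mathbb F^{e_j}$ to each coordinate. There are at most $(4q)^{2M}n^2$ transcripts.

We define layered digraphs $P_0,\dots,P_\beta$, called *programs*. Program $P_0$ reads the coordinates in lexicographic order. For $b\ge1$, program $P_b$ uses the same order, except that it reads block $b$ backward. The layers are $0,\dots,M$, and their vertices are called *states*.

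- A state in layer $\ell$ consists of the restrictions of a cell $z$ and a transcript $y$ to the first $\ell$ coordinates read. The restriction of $z$ is its *address*.
- If the next coordinate read by $P_b$ is $(b,j)$, in its own block, the state also holds a *label* $x\in X_j$. The label must satisfy
$$x[i](z_{b,j'})=y_{b,j'}[i]\qquad\text{for all }j'>j\text{ and }i\in e_j\cap e_{j'}.\tag{1}$$
- An arc joins a state to a state in the next layer if the latter extends its restrictions of $z$ and $y$. If the former holds a label $x$ for coordinate $(b,j)$, we also require
$$y_{b,j}=x(z_{b,j}).\tag{2}$$

All possible states are present, and a *root* has an arc to every state in layer 0. Each program has at most $(M+1)K(4q)^{2M}n^4$ states. The states in layer $M$ are the pairs $(z,y)$. A path from layer 0 to $(z,y)$ is a *run for $z$ with output $y$*.

Give each state in layer $\ell$ weight $q^{-\ell}$, and write $\mathrm{wt}(S)$ for the weight of a set of states.

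**Lemma 4.3.** Suppose $G$ has a clique with edges $x_j^*\in X_j$, and let $y^*(z)_{b,j}=x_j^*(z_{b,j})$. Then each program contains a tree, starting at its root, with one state per address and a run with output $y^*(z)$ for every cell $z$. Its states have total weight $M+1$.

*Proof.* For each address, use the corresponding restriction of $y^*$ and, where a label is needed, the label $x_j^*$. This is well defined because $y^*(z)_{b,j}$ depends only on $z_{b,j}$. Conditions (1) and (2) hold, and layer $\ell$ has $q^\ell$ addresses. ∎

Let $S$ be a set of states of one program. A cell $z$ is *crowded* for $S$ if more than $R$ states of $S$ have an address that is a restriction of $z$. For a random cell, the expected number of such states is $\mathrm{wt}(S)$. Hence
$$\text{at most a fraction }\mathrm{wt}(S)/R\text{ of the cells are crowded for }S.\tag{3}$$
If $z$ is not crowded, let $A_S(z)$ be the set of outputs of runs for $z$ contained in $S$. Otherwise let $A_S(z)=\varnothing$. In both cases $|A_S(z)|\le R$.

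**Lemma 4.4.** Suppose $G$ has no clique. Let $S$ and $S'$ be sets of states of two different programs. Then $A_S(z)\cap A_{S'}(z)\ne\varnothing$ for fewer than $\delta K$ cells.

*Proof.* Say the programs are $P_b$ and $P_{b'}$, with $b\ge1$. Suppose there are at least $\delta K$ such cells. For each of them, choose a run in $S$ and a run in $S'$ with the same output.

In each of $S$ and $S'$, number the states sharing an address by $1,2,\dots$. Color each of our cells by the numbers of the $2M+2$ states on its two runs. These numbers are at most $R$, since the cell is not crowded. By the choice of $q$, some color class contains a box with sides of size $M$. On this box, *each state of a chosen run is determined by its address*.

Fix the coordinates outside block $b$ to values in the box. Write $z_j$ and $y_j$ for $z_{b,j}$ and $y_{b,j}$, and let $Q_j$ be the side of the box containing $z_j$. Let $x_j$ be the label held by $P_b$ just before it reads $z_j$.

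Program $P_b$ reads this block backward, so $x_j$ depends only on $z_{j+1},\dots,z_m$. Program $P_{b'}$ reads it forward, so the common output $y_j$ depends only on $z_1,\dots,z_j$.

Fix $z_1,\dots,z_{j-1}$, and let $x$ and $x'$ be the values of $x_j$ for two choices of $z_{j+1},\dots,z_m$. By (2), $x(z_j)=y_j=x'(z_j)$ for all $M$ values $z_j\in Q_j$. The polynomials have degree less than $M$, so $x=x'$. Thus every $x_j$ is constant.

Now let $j<j'$ and $i\in e_j\cap e_{j'}$. By (1) and (2),
$$x_j[i](z_{j'})=y_{j'}[i]=x_{j'}[i](z_{j'})\qquad\text{for all }z_{j'}\in Q_{j'}.$$
Hence $x_j[i]=x_{j'}[i]$. The edges $x_1,\dots,x_m$ therefore agree on a single vertex of each color and form a clique, a contradiction. ∎

### 4.3 Reduction

Fix an integer $r\ge2$ and a rational $0<\varepsilon\le1$. Build the programs with
$$\beta=r-1,\qquad \delta=\frac{\varepsilon}{4r^3},\qquad \eta=\frac{\delta}{M+1},\qquad R=\Big\lceil\frac r{\eta\delta}\Big\rceil .$$
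Let $H$ contain a $(\beta,K)$-configuration, with $[K]$ identified with $\Omega$. Put $\Lambda=3K$ and $L=M+3+2\Lambda$.

The groups of demands in the configuration will traverse $P_1,\dots,P_\beta$. The single demand $\{u,v\}$ will simulate $P_0$.

The instance contains the vertices of $H$, undirected copies of $P_1,\dots,P_\beta$, and two vertices $\mathrm{in}(z,y)$ and $\mathrm{out}(z,y)$ for each cell $z$ and transcript $y$. Order the cells lexicographically, and let $z^+$ be the successor of $z$. The edges are as follows, where $y$ and $y'$ range over all transcripts.

| Edge | Length | Cost |
|---|---|---|
| $a_{b,z}$ to the root of $P_b$ | $1$ | $0$ |
| an arc of $P_b$ entering layer $\ell$ | $1$ | $\eta q^{-\ell}$ |
| state $(z,y)$ of $P_b$ to $\mathrm{in}(z,y)$ | $\Lambda$ | $0$ |
| *item:* $\mathrm{in}(z,y)$ to $\mathrm{out}(z,y)$ | $1$ | $1/K$ |
| $\mathrm{out}(z,y)$ to $t_{b,z}$ | $\Lambda$ | $0$ |
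| *wire:* $\mathrm{out}(z,y)$ to $\mathrm{in}(z^+,y')$, if $y$ and $y'$ agree on the coordinates of the longest common prefix of $z$ and $z^+$ | $2$ | $0$ |
| $u$ to $\mathrm{in}(z,y)$, for the first cell $z$ | $L-\Lambda$ | $0$ |
| $\mathrm{out}(z,y)$ to $v$, for the last cell $z$ | $2$ | $0$ |
| *filler:* each edge of $H$ outside the configuration | $L$ | $0$ |

Let $B=1+\beta\delta$.

**Lemma 4.5.** If $G$ has a clique, there is a solution of cost at most $B$.

*Proof.* Buy the trees of Lemma 4.3, at cost $\delta$ each. Buy the items $(z,y^*(z))$, at total cost 1. Add the fillers and the zero-cost edges on the following paths.

The demand $\{a_{b,z},t_{b,z}\}$ uses its run in $P_b$ and then the item of $z$. This has length $1+(M+1)+\Lambda+1+\Lambda=L$.

The demand $\{u,v\}$ visits the chosen items in order. The necessary wires exist because $y^*(z)_{b,j}$ depends only on $z_{b,j}$. The length is $(L-\Lambda)+3K=L$. ∎

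For the converse we determine the feasible paths. No path of length at most $L$ for a demand of the configuration uses a filler, since it would have to consist of that filler alone.

**Claim 4.6.** A path of length at most $L$ from $a_{b,z}$ to $t_{b,z}$ follows a run of $P_b$ for $z$, with some output $y$, and then uses the item $(z,y)$.

*Proof.* Assign height $0$ to sources, $1$ to roots, $\ell+2$ to layer $\ell$, and $L$ to the vertices $t_{b,z}$. Assign height $M+2+\Lambda$ to $u$ and the in-vertices, and $M+3+\Lambda$ to $v$ and the out-vertices.

Every edge is at least as long as the height difference of its ends. The inequality is strict for wires and for the edges at $u$ and $v$. The path must gain height $L$, so it avoids those edges and ascends at every step. This forces the stated form. ∎

**Claim 4.7.** A $u$–$v$ path of length at most $L$ uses exactly one item $(z,y^0(z))$ for each cell $z$. Moreover, there is a set $S_0$ of states of $P_0$, of weight $M+1$, containing a run for each $z$ with output $y^0(z)$.

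*Proof.* After its first edge, the path has length $\Lambda$ left. It cannot use an edge of length $\Lambda$, because no such edge ends at $v$. So it moves only along items and wires until its last edge. It must cross an item of every cell and a wire between every two consecutive cells. Together with the last edge, this already has length $3K=\Lambda$, so it uses nothing else.

Cells with a common prefix of length $\ell$ are consecutive. By the definition of wires, the first $\ell$ coordinates of $y^0(z)$ therefore depend only on those of $z$. The restrictions of the pairs $(z,y^0(z))$ form the set $S_0$, with one state per address. ∎

**Lemma 4.8.** If $G$ has no clique, every solution costs more than $(r-\varepsilon)B$.

*Proof.* Suppose some solution costs at most
$$(r-\varepsilon)B\le r-\varepsilon+r^2\delta\le r-3\varepsilon/4 .$$
Choose a feasible path in it for every demand of the configuration. For $b\ge1$, let $S_b$ be the set of states on the resulting runs of $P_b$. Take $S_0$ from Claim 4.7.

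For $b\ge1$, each state of $S_b$ is entered by a purchased edge that costs $\eta$ times its weight. So $\mathrm{wt}(S_b)\le r/\eta$, and this bound also holds for $S_0$. By (3), at most $\delta K$ cells are crowded for each $S_b$.

Discard these cells, and those on which two of the $r$ sets $A_{S_b}(z)$ intersect. By Lemma 4.4, we discard at most $\big(r+\binom r2\big)\delta K\le r^2\delta K$ cells. For each remaining cell, the solution contains $r$ different items. Its cost is therefore at least $r(1-r^2\delta)=r-\varepsilon/4$, a contradiction. ∎

### 4.4 Proof of Theorem 2.3

Choose an integer $r$ with $\alpha<r\le\rho(\mathcal C)$, and a rational $0<\varepsilon\le1$ with $\alpha<r-\varepsilon$. Given $(G,k)$, compute $K$ as in Section 4.3. Enumerate $\mathcal C$ until a graph $H$ with an $(r-1,K)$-configuration appears, which happens by Lemma 4.2.

The size of $H$ is a computable function of $k$, and the instance is built in time $f(k)n^{O(1)}$ for a computable $f$. Lemmas 4.5 and 4.8 give the required gap. ∎

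## 5 W[1]-Hardness for DSN

### 5.1 Preliminaries

Fix an integer $\alpha\ge1$. Build $P_0$ and $P_1$ with $\beta=1$, $\delta=1/4$ and $R=8\alpha(M+1)$.

We will place programs on the vertices of a bipartite graph $\Gamma$, with sides $U,W$ and edge set $E$, and let each edge compare outputs on a single cell. We have no control over $\Gamma$ beyond its average degree. The next lemma shows that this is enough.

A *profile* gives each vertex $v$ of $\Gamma$ a set $C_v\subseteq\Omega$ and, for each cell $z$, an arbitrary set $A_v(z)$ of size at most $R$. For $uw\in E$ it defines
$$Z_{uw}=C_u\cup C_w\cup\{z:A_u(z)\cap A_w(z)\ne\varnothing\}.$$

**Lemma 5.1.** There is an integer $D$, computable from $K$ and $R$, with the following property. If $|E|\ge D|V(\Gamma)|$, one can compute a map $\gamma:E\to\Omega$ such that every profile with $\gamma(uw)\in Z_{uw}$ for all $uw\in E$ satisfies $\sum_{uw}|Z_{uw}|>K|E|/2$.

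*Proof.* Let $N=|V(\Gamma)|$ and $\Delta=|E|/N$. We first count the possible families $(Z_{uw})_{uw\in E}$.

Fix a cell $z$, and put the members of each $A_v(z)$ into $R$ slots at $v$. Join a slot of $u$ to a slot of $w$ if $uw\in E$ and they hold the same member. For an edge $uw$, the sets $A_u(z)$ and $A_w(z)$ intersect exactly when a slot of $u$ and a slot of $w$ lie in the same component.

So a spanning forest of this graph determines all the intersecting edges. It has at most $RN$ edges, chosen from $R^2|E|$ possibilities, so there are at most $(eR\Delta)^{RN}$ such forests. Accounting for all cells and for the sets $C_v$, the number of families is at most
$$\big(2(eR\Delta)^R\big)^{KN}.$$
Choose $D$ so that this is less than $2^{\Delta N}=2^{|E|}$ whenever $\Delta\ge D$.

Now choose $\gamma$ uniformly at random. Consider a family with $\sum|Z_{uw}|\le K|E|/2$. By the AM–GM inequality, the probability that $\gamma(uw)\in Z_{uw}$ for every edge is $\prod(|Z_{uw}|/K)\le2^{-|E|}$. A union bound shows that a suitable $\gamma$ exists. It can be found by exhaustive search, since we may assume $A_v(z)\subseteq[RN]$. ∎

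### 5.2 Reduction

Given $\Gamma$ and $\gamma$ as in Lemma 5.1, build a digraph $J$ as follows.

- Take a copy of $P_1$ for each $u\in U$ and a copy of $P_0$ for each $w\in W$. Let $o_v$ be the root of the copy at $v$.
- In the copy at $v$, give each arc entering layer $\ell$ cost $\deg_\Gamma(v)\,q^{-\ell}$. Then reverse all arcs in the copies at $W$.
- For each $uw\in E$ and each transcript $y$, add a zero-cost arc from the state $(\gamma(uw),y)$ at $u$ to the state $(\gamma(uw),y)$ at $w$.

A subgraph of $J$ is *linking* if it contains an $o_u$–$o_w$ path for every $uw\in E$. Let $B=2|E|(M+1)$.

**Lemma 5.2.** If $G$ has a clique, then $J$ has a linking subgraph of cost $B$. Otherwise every linking subgraph costs more than $\alpha B$.

*Proof.* Given a clique, buy the tree of Lemma 4.3 in every copy. For each $uw\in E$, add the zero-cost arc with transcript $y^*(\gamma(uw))$. The cost is $\sum_v\deg_\Gamma(v)(M+1)=B$.

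Suppose there is no clique, but some linking subgraph costs at most $\alpha B$. Choose an $o_u$–$o_w$ path in it for each $uw\in E$. This path consists of a run at $u$ and a reversed run at $w$, both for the cell $\gamma(uw)$ and with the same output.

Let $S_v$ be the set of states used at $v$. Then $\sum_v\deg_\Gamma(v)\,\mathrm{wt}(S_v)\le\alpha B$. Let $C_v$ be the set of cells crowded for $S_v$, and let $A_v=A_{S_v}$. This profile has $\gamma(uw)\in Z_{uw}$ for every edge. By (3) and Lemma 4.4,
$$\sum_{uw\in E}\frac{|Z_{uw}|}K\le\frac{\alpha B}R+\delta|E|=\frac{|E|}2,$$
contradicting Lemma 5.1. ∎

Now let $H$ satisfy $d(H)\ge4D$ or $\mu(H)\ge4D^2$. In each case below we choose a graph $\Gamma$ with $|E|\ge D|V(\Gamma)|$, a set $F$ of cover pairs of $H$, and a bijection between $F$ and $E$.

The DSN instance consists of $J$, the terminals, and the following zero-cost arcs:

- a cycle through each nontrivial strong component of $H$;
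- an arc $(s,t)$ for each cover pair outside $F$;
- arcs $(s,o_u)$ and $(o_w,t)$ for each $(s,t)\in F$, where $uw$ is the corresponding edge.

A linking subgraph together with these arcs connects every cover pair, and so is feasible. We show conversely that every feasible solution contains a linking subgraph. Such a solution has an $s$–$t$ path for each $(s,t)\in F$. It suffices to show that this path crosses $J$ from $o_u$ to $o_w$, where $uw$ corresponds to $(s,t)$.

#### 5.2.1 Case 1: $d(H)\ge4D$

Let $F$ be the edge set of a subgraph of minimum degree at least $4D$ in the graph of cover pairs. Let $U$ and $W$ be disjoint copies of the sets of lower and upper ends of $F$, and let $E$ be the corresponding copy of $F$. If the subgraph has $h$ vertices, then $|E|\ge2Dh\ge D|V(\Gamma)|$.

Every passage through $J$ leads from $s'$ to $t'$ for some $(s',t')\in F$. So a path from $s$ to $t$ traces a chain of cover pairs. Since $(s,t)$ is itself a cover pair, this chain has one step. There is no direct arc for $(s,t)$, so that step is the required passage.

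#### 5.2.2 Case 2: $\mu(H)\ge4D^2$

Let $F=\{(s_i,t_i)\}$ be an antichain matching of size $4D^2$. Let $\Gamma=K_{2D,2D}$, with any bijection between $F$ and $E$.

A passage through $J$ leads from some $s_a$ to some $t_b$, and every other step moves weakly upward in the order. We never have $t_b\le s_a$, since this would give $s_b<s_a$. Hence a path makes at most one passage.

A path from $s_i$ to $t_i$ needs a passage, because this cover pair has no direct arc. If the passage leads from $s_a$ to $t_b$, then $s_i\le s_a$ and $t_b\le t_i$. So $a=b=i$, and this is the required passage.

### 5.3 Proof of Theorem 2.6

Fix $\alpha$. Given $(G,k)$, compute $D$, and enumerate $\mathcal C$ until a graph $H$ with $d(H)\ge4D$ or $\mu(H)\ge4D^2$ appears. The objects $H$, $\Gamma$ and $\gamma$ depend only on $k$ and $\alpha$, so the construction is an FPT reduction.

By Section 5.2, the optimum of the DSN instance equals the minimum cost of a linking subgraph of $J$. By Lemma 5.2, it is at most $B$ if $G$ has a clique, and exceeds $\alpha B$ otherwise. ∎
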